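\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Smooth Heisenberg compactifications of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth equivariant compactification of a Heisenberg group with Picard number one is a projective space, the three-dimensional quadric or an adjoint variety. This solves a problem of Ding, Fu and Luo.
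\end{abstract}

\maketitle

\section{Introduction}

The Euler-symmetric varieties of Fu and Hwang \cite{FH20} are equivariant compactifications of vector groups. Ding and Luo \cite{DL24} proved that those generated by a single reduced polynomial are homogeneous as soon as they are smooth. This article concerns the noncommutative counterpart of vector groups. We work over $\C$.

\begin{defn}
Let $(V,\omega)$ be a symplectic vector space of dimension $2m\geq 2$. Put $\fh=V\oplus\C z$ and extend $\omega$ to $\fh$ with kernel $\C z$. The \emph{Heisenberg group} $H$ is the set $\fh$ with the product
\[
g\cdot g'=g+g'+\tfrac12\omega(g,g')z.
\]
A \emph{Heisenberg compactification} is a projective variety $X$ containing $H$ as a dense open subset, such that the action of $H$ on itself by left translations extends to $X$.
\end{defn}

The basic examples are the \emph{adjoint varieties}, that is, the closed orbits in $\PP\fg$ for simple Lie algebras $\fg$ of rank at least two. For $\fg=\mathfrak{sp}_{2m+2}$ one gets $\PP^{2m+1}$, which carries infinitely many inequivalent Heisenberg structures \cite{DL25}. On the other adjoint varieties the structure is unique \cite{Ch}. Many further, possibly singular, examples are the \emph{Heisenberg-symmetric varieties}, which Fu and Hwang \cite{FH26} attach to contact symbol systems in analogy with Euler-symmetric varieties. The homogeneous examples were determined by Ding, Fu and Luo.

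\begin{thm}[{\cite[Theorem 1.1 and \S3.4]{DFL}}]\label{DFLthm}
A rational homogeneous variety of dimension $2m+1$ is a Heisenberg compactification if and only if it is an adjoint variety, the quadric $\QQ^3$, or a product $\PP^{2m+1-d}\times Y$ with $Y$ a compact Hermitian symmetric space of dimension $1\leq d\leq m$. In particular, $\QQ^{2m+1}$ is not a Heisenberg compactification for $m\geq 2$.
\end{thm}

In the introduction of \cite{DFL} they pose the problem of finding more smooth Heisenberg compactifications of Picard number one, or even of classifying them. Other unipotent groups suggest that there should be many. Smooth linear sections of $Gr(2,5)$ of codimension one or two are nonhomogeneous compactifications of vector groups \cite{FH18}, and every nonhomogeneous smooth projective horospherical variety of Picard number one compactifies a unipotent group \cite{Choi}.

We give the complete classification. For Heisenberg groups, smoothness forces homogeneity.

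\begin{thm}\label{mainthm}
Let $X$ be a smooth Heisenberg compactification of dimension $2m+1$ and Picard number one. Then $X$ is a rational homogeneous variety.

More precisely, $X$ is one of the following.
\begin{enumerate}
\item the projective space $\PP^{2m+1}$;
\item the quadric $\QQ^3$;
\item the orthogonal Grassmannian $OG(2,m+4)$ with $m\geq 3$;
\item the adjoint variety of $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, with $m=2,7,10,16,28$ respectively.
\end{enumerate}
Conversely, each of these varieties is a Heisenberg compactification.
\end{thm}

We assume no $\C^*$-action, no contact structure, and nothing about the variety of minimal rational tangents (VMRT). In the setting of \cite{FH26} we obtain

\begin{cor}\label{maincor}
A smooth Heisenberg-symmetric variety of Picard number one is biregular to an adjoint variety.
\end{cor}

The difficulty is that the statement cannot be seen near a minimal rational curve. Indeed, Hwang \cite{Hw} realized any smooth isotropic subvariety of $\PP V$ as the VMRT of a smooth \emph{partial} compactification of $H$. We therefore use conics as well. Every rational curve meeting $H$ is free, so the spaces of such curves are smooth and have known dimension. On the other hand, the group law lets us write these curves down from their polar parts, by the unipotent case of Birkhoff factorization. When the two poles of a conic collide, the comparison of the two descriptions determines the index of $X$ and produces a quartic form $q$ on $V$. The function $4y^2-q(v)$ on $H=\{v+yz\}$ then gives a vector field on $X$ which moves the boundary.

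This function is familiar from the construction of simple Lie algebras out of their subadjoint varieties (see \cite{LM}). Here it has to be extracted from the smoothness of $X$. A contact structure appears at the end of the argument, but we do not use the recent classification of contact Fano manifolds \cite{OA,HLW}.

In \S2 we describe lines and conics on $X$. In \S3 we show, by adjunction theory on the space of lines, that the lines through the origin are one-parameter subgroups unless $X$ is a projective space or a quadric. In \S4 we construct the quartic and prove Theorem \ref{mainthm}.

\section{Lines and conics on Heisenberg compactifications}

From now on $X$ is as in Theorem \ref{mainthm}, $n=2m+1$ and $D=X\setminus H$. Since $\C[H]$ is a polynomial ring, the components of the divisor $D$ form a basis of $\operatorname{Pic}(X)$. So $D$ is irreducible and ample, and we can write $-K_X=\iota D$. Each $Y\in\fh$ defines, through the action, a vector field on $X$ tangent to $D$. These fields trivialize $T_X$ over $H$. Their top exterior product vanishes along $D$, so $X$ is Fano of index $\iota$.

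We write $\bar Y\in V$ for the projection of $Y\in\fh$. The group law gives
\begin{equation}\label{law}
gYg^{-1}=Y+\omega(g,Y)z,\qquad
\dot g g^{-1}=\dot g+\tfrac12\omega(g,\dot g)z,\qquad
g^{-1}\dot g=\dot g-\tfrac12\omega(g,\dot g)z.
\end{equation}
Let $t$ be the coordinate on $\PP^1$, and put $t_\lambda=t/(1-\lambda t)$ for $\lambda\in\C$. A prime denotes $d/dt$.

\begin{defn}
A \emph{based curve} is a rational map $c:\PP^1\dashrightarrow H$ with $c(0)=0$, regarded also as a morphism to $X$. Its \emph{degree} is $\deg c^*D$. Let $R_d$ be the space of based curves of degree $d$.
\end{defn}

The degree is a sum of local contributions at the poles of $c$. Since $H$ preserves $D$, the contribution at a pole does not change if $c$ is multiplied on the left by an $H$-valued function holomorphic at that point.

The bundle $c^*T_X$ is generically generated by $\fh$, hence globally generated. Therefore $R_d$ is smooth of pure dimension $d\iota$, and its tangent space at $c$ consists of the sections of $c^*T_X$ vanishing at $0$. Using the above trivialization, we view this tangent space as a space $\cJ(c)$ of $\fh$-valued rational functions of $t$. Thus
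\begin{equation}\label{dimJ}
\dim\cJ(c)=d\iota ,
\end{equation}
and a variation $\dot c$ of $c$ in $R_d$ corresponds to
\begin{equation}\label{variation}
J=\dot c\,c^{-1}=\dot c+\tfrac12\omega(c,\dot c)z\in\cJ(c).
\end{equation}

\begin{lem}\label{limit}
Suppose that $c_j\in R_d$ converge uniformly near $t=0$ to a based curve $c$. Then $c$ has degree at most $d$. If it has degree $d$, then $c_j\to c$ in $R_d$.
\end{lem}
\begin{proof}
Embed $X$ by a multiple $rD$. Each $c_j$ is given by a tuple of binary forms of degree $rd$, which we normalize to have norm one. Any limit of these tuples defines $c$ after its common factor is removed, and $c$ has degree $d$ exactly when there is no common factor.
\end{proof}

A sufficiently long Taylor expansion at $t=0$ embeds $R_d$ locally in a vector space. So the lemma also shows that a holomorphic family of based curves of constant degree $d$ defines a holomorphic map to $R_d$, and that $\cJ(c)$ varies continuously in such a family.

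\begin{defn}
A \emph{line} is a based curve of degree one whose pole is at $\infty$. It is a polynomial map $\C\to\fh$. A line of the form $c(t)=\alpha t$ is called \emph{straight}. Let $B\subset R_1$ be the space of lines.
\end{defn}

If $c$ is a line, so are its rescalings $c(\eta t)$ for $\eta\in\C^*$, and its \emph{shifts}
\[
c_a(t)=c(a)^{-1}\cdot c(a+t),\qquad a\in\C .
\]

\begin{prop}\label{lines}
The following hold.
\begin{enumerate}
\item $B$ is nonempty, smooth and irreducible of dimension $\iota-1$.
\item The quotient $\cK=B/\C^*$ is a projective manifold of dimension $p=\iota-2$, and $B$ is the complement of the zero section in $A^{-1}$ for an ample line bundle $A$ on $\cK$.
\item For general $g\in H$ and $c\in B$, the curve $g\cdot c$ meets $D$ transversally at a general point of $D$.
\item The vectors $\bar c'(0)$, $c\in B$, span $V$.
\end{enumerate}
\end{prop}
\begin{proof}
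(1) The map $(c,\lambda)\mapsto c(t_\lambda)$ identifies $B\times\C$ with $R_1$. So $B$ is smooth of pure dimension $\iota-1$.

Every $H$-valued germ $\gamma$, meromorphic at $t=\infty$, is uniquely a product $g\cdot c$ with $g$ holomorphic at $\infty$ and $c$ a polynomial vanishing at $0$. Indeed, one removes first the holomorphic part of $\bar\gamma$, and then that of the remaining $z$-component. If $\gamma$ is an arc in $X$ transversal to $D$ at a smooth point of $D$, then $c$ is a line, and every line arises in this way.

The coefficients of $c$ are regular functions of a jet of $\gamma$ of fixed order. These jets form an irreducible variety because $D$ is irreducible. Hence the image of $B$ in the space of coefficients is irreducible. As $B$ has pure dimension and maps injectively to this space, $B$ is irreducible.

(2) $\cK$ is the space of rational curves of $D$-degree one through $0$, and $B\to\cK$ is a principal $\C^*$-bundle. Such curves cannot break, so $\cK$ is projective \cite[II.2]{Ko}. The coefficient of $t^j$ in $c$ gives sections of $A^j$. Together they define an injective morphism to a weighted projective space, so $A$ is ample.

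(3) The curves $g\cdot c$ are the general members of an irreducible component of the space of free curves. So a general one avoids any given subset of codimension two \cite[II.3.7]{Ko}.

(4) Let $\ell\in V^*$ vanish on all $\bar c'(0)$. Applying this to the shifts gives $\ell(\bar c'(a))=0$ for all $a$. So $\ell$, as a function on $H$, is constant on every curve $g\cdot c$. By (3) it has no pole along $D$, whence $\ell=0$.
\end{proof}

The tangent space $T_cB\subset\cJ(c)$ consists of the sections whose value at $\infty$ is tangent to $D$. Its elements are polynomials in $t$. The differential of the map $B\to\fh$, $c\mapsto c'(0)$, is $J\mapsto J'(0)$. We call $c$ \emph{standard} if this differential is injective, and we then denote its image by $\fa_c\subset\fh$.

A general line is standard. Indeed, for general $c$ we have $c^*T_X\cong\cO(2)\oplus\cO(1)^p\oplus\cO^{n-1-p}$ by \cite[IV.2.9]{Ko}. A nonzero section vanishing twice at $0$ is then a multiple of $dc(t^2\partial_t)$, which is transversal to $D$ at $\infty$.

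\begin{lem}\label{operator}
Let $c$ be a standard line. There is a nilpotent endomorphism $E$ of $\fa_c$ such that
\[
T_cB=\{\,t(1-tE)^{-1}Y\mid Y\in\fa_c\,\}.
\]
For $Y\in\fa_c$ put $Y_a=Y-\omega(c(a),Y)z$. Then $c_a$ is standard, $\fa_{c_a}=\{Y_a\mid Y\in\fa_c\}$, and the endomorphism attached to $c_a$ is $Y_a\mapsto (E(1-aE)^{-1}Y)_a$.
\end{lem}
\begin{proof}
Let $J\in T_cB$. The section $J/t$ of $c^*T_X$ is regular and vanishes at $\infty$, and the constant $J'(0)$ is a section tangent to $D$ at $\infty$. So $J\mapsto J/t-J'(0)$ is a nilpotent endomorphism of $T_cB$. Transporting it to $\fa_c$ gives $E$ and the first formula.

By \eqref{law}, $T_{c_a}B$ consists of the functions $(J(a+t)-J(a))_a$ with $J\in T_cB$. The remaining assertions follow from the identity
\[
J(a+t)-J(a)=t\bigl(1-tE(1-aE)^{-1}\bigr)^{-1}(1-aE)^{-2}Y,\qquad Y=J'(0). \qedhere
\]
\end{proof}

Next we glue two lines to a conic.

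\begin{lem}\label{glue}
Let $\beta t$ be a straight line, $c$ any line, and $\lambda\neq0$. Then the based curve
\[
C(t)=\bigl((\beta+\rho z)t_\lambda\bigr)\cdot c(t),\qquad \rho=\omega(c(1/\lambda),\beta),
\]
has degree two, with poles at $\infty$ and $1/\lambda$.
\end{lem}
\begin{proof}
At $\infty$ the first factor is holomorphic, so the contribution is that of $c$. By \eqref{law} we also have
\[
C(t)=c(t)\cdot\bigl((\rho-\omega(c(t),\beta))\,t_\lambda z\bigr)\cdot(\beta t_\lambda).
\]
The first two factors are holomorphic at $1/\lambda$, by the choice of $\rho$. So the contribution there is that of the reparametrized line $\beta t_\lambda$.
\end{proof}

Let $\Gamma(t)=zt$ be the \emph{central curve}, and let $\delta$ be its degree.

\begin{prop}\label{conics}
Let $\beta t$ be a straight line with $\bar\beta\neq0$.
\begin{enumerate}
\item For $\rho\neq0$ the curve $C_0(t)=(\beta+\rho z)t$ has degree at most two. If it has degree two, then $\cJ(C_0)$ contains
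\[
t^2(\beta+\rho z)\qquad\text{and}\qquad tY+t^2\omega(\beta,Y)z\quad\text{for all }Y\in\fh.
\]
\item We have $\delta\leq2$. If $\delta=2$, then $\cJ(\Gamma)\supset t\fh\oplus\C t^2z$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $c$ be a general line and $\alpha=c'(0)$. By Proposition \ref{lines}(4) we have $\omega(\alpha,\beta)\neq0$, so there is $u\neq0$ with $\omega(c(u),\beta)=\rho$. Apply Lemma \ref{glue} to the line $c(\lambda ut)$. It shows that
\[
C_\lambda(t)=\bigl((\beta+\rho z)t_\lambda\bigr)\cdot c(\lambda ut)
\]
has degree two for $\lambda\neq0$. Hence $C_0$ has degree at most two by Lemma \ref{limit}.

Suppose that equality holds. Differentiating at $\lambda=0$ gives
\[
t^2(\beta+\rho z)+u\bigl(t\alpha+t^2\omega(\beta,\alpha)z\bigr)\in\cJ(C_0).
\]
The first term lies in $\cJ(C_0)$, being the derivative of $C_0(t_\lambda)$. So the assertion holds for $Y=\alpha$. By Lemma \ref{limit} the degree remains two when $\rho$ is varied slightly, which gives the assertion for $Y=z$. These vectors $Y$ span $\fh$.

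(2) Apply (1) to the curves $(\varepsilon\beta+z)t$, let $\varepsilon\to0$, and use Lemma \ref{limit}.
\end{proof}

\begin{lem}\label{cone}
Let $c=\beta t$ be a straight line with $\bar\beta\neq0$ and $tz\in T_cB$. If $\delta=2$, then $t^2\beta\in\cJ(\Gamma)$. If $\delta=1$, then $wt$ is a line for every nonzero $w\in\C\beta+\C z$.
\end{lem}
\begin{proof}
Since $tz$ is a regular section of $c^*T_X$, the vector field $z$ vanishes at $c(\infty)$. So the curves $t\mapsto yz+t\beta$, $y\in\C$, all end at this point. They have degree one and cannot break. Hence they extend to a $\PP^1$-bundle $\Sigma\to\PP^1$, with a generically finite morphism $\mu:\Sigma\to X$ contracting the section $\sigma_\infty=\{t=\infty\}$.

Let $F$ be a fibre, and let $\sigma_0$ be the section $\{t=0\}$, on which $\mu$ is $\Gamma$. The divisor $\mu^*D$ has degrees $1$, $0$, $\delta$ on $F$, $\sigma_\infty$, $\sigma_0$. Therefore
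\[
\mu^*D\equiv\sigma_\infty+rF,\qquad \sigma_0\equiv\sigma_\infty+\delta F,\qquad r=-\sigma_\infty^2>0.
\]
From $\sigma_0\cdot\sigma_\infty=\delta-r\geq0$ we get $\sigma_0^2=2\delta-r\geq\delta$. The vertical field $\partial_t$ trivializes the normal bundle of $\sigma_0$ over $y\neq\infty$. So $y^\delta\partial_t$ is regular along $\sigma_0$. Since $d\mu(\partial_t)=\beta$, this proves the first assertion.

If $\delta=1$, then $r=1$ and $\Sigma\setminus\sigma_\infty$ is the total space of $\cO(1)$, with zero section $\sigma_0$. Its sections $t=by$ have degree one in $X$, which proves the second assertion.
\end{proof}

\section{Straight lines and adjunction on the space of lines}

In this section we assume that $X$ is neither $\PP^n$ nor $\QQ^n$. By the theorem of Kobayashi and Ochiai \cite{KO}, this means $\iota\leq n-1$, that is,
\begin{equation}\label{small}
p+2\leq\dim V.
\end{equation}
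Let $S\subset\fh$ be the closure of $\{c'(0)\mid c\in B\}$. It is the affine cone over the VMRT at $0$, and its tangent space at a general point $c'(0)$ is $\fa_c$. Let $\bar S\subset V$ be the closure of its projection.

\begin{lem}\label{nocone}
For a general line $c$ we have $z\notin\fa_c$.
\end{lem}
\begin{proof}
Otherwise $\PP S$ is a cone with vertex $[z]$, so $[z]$ lies in the closure of every fibre of its Gauss map. By \cite[Proposition 13]{HM}, these closures have no common point when the VMRT is nonlinear. Hence $S$ is linear. It contains $z$ and projects onto $V$, so $S=\fh$. This contradicts \eqref{small}.
\end{proof}

The aim of this section is

\begin{thm}\label{straight}
Every line is straight.
\end{thm}

For a polynomial $P(t)$ we write $\deg_tP$ for its ordinary degree. Let $k$ be the maximum of $\deg_t\bar c$ on $B$. Fix a general line $c$, put $\alpha=c'(0)$, and let $E$ be as in Lemma \ref{operator}. For $J\in T_cB$ we have $\deg_t\bar J\leq k$. As $\fa_c$ injects into $V$, it follows that $E^k=0$. The variation $\dot c=tc'$ gives
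\begin{equation}\label{euler}
c'+\tfrac12\omega(c,c')z=(1-tE)^{-1}\alpha .
\end{equation}
If $k=1$, then $E=0$ and $c=\alpha t$, which proves the theorem. \emph{For the rest of this section we suppose that $k\geq2$}, and we derive a contradiction.

Put
\[
\alpha(t)=c^{-1}c'=c'-\tfrac12\omega(c,c')z,
\]
so that $c_a'(0)=\alpha(a)$. Let $N\geq k-1\geq 1$ be the degree of this polynomial, and $\beta$ its leading coefficient. Let $e$ be the largest degree of the polynomials $\omega(c(t),Y)$ for $Y\in\fa_c$, with $e=0$ if they all vanish.

\begin{lem}\label{degrees}
For $Y\in\fa_c$ we have $\deg_t\omega(c(t),(1-tE)^{-1}Y)\leq N$. Moreover $e\leq k\leq N+1$, and $e\leq1$ if $N=1$.
\end{lem}
\begin{proof}
Adding \eqref{euler} to the definition of $\alpha(t)$ gives $\deg_tc\leq N+1$. As $c$ is general, this bound and the bound $\deg_t\alpha(t)\leq N$ hold on all of $B$, hence also for variations. Let $J=t(1-tE)^{-1}Y$. Then \eqref{variation} gives
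\[
\deg_t\omega(c,J)\leq N+1,
\]
which is the first assertion. The inequalities $e\leq k\leq N+1$ are clear.

The variation of $\alpha(t)$ shows that $\deg_t(\omega(J,c')+\omega(c,J'))\leq N$. Subtracting this from the derivative of $\omega(c,J)$, we get $\deg_t\omega(c',J)\leq N$. Now let $N=1$. Then $k=2$, $J=tY+t^2EY$, and $c\equiv t\alpha+\frac12t^2E\alpha$ modulo $z$. The coefficient of $t^3$ in $\omega(c,J)$ and that of $t^2$ in $\omega(c',J)$ give
\[
\omega(\alpha,EY)+\tfrac12\omega(E\alpha,Y)=0,\qquad \omega(\alpha,EY)+\omega(E\alpha,Y)=0 .
\]
So $\omega(E\alpha,Y)=0$, that is, $e\leq1$.
\end{proof}

The shifts of $c$ define a morphism $\gamma:\PP^1\to\cK$, $a\mapsto[c_a]$. The essential point is that its point at infinity is again a standard line.

\begin{prop}\label{endpoint}
The point $\gamma(\infty)$ is represented by the straight line $\beta t$, and
\[
T_{\beta t}B=t\cdot\lim_{a\to\infty}\fa_{c_a}.
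\]
In particular $\beta t$ is standard. If $e>0$, then $tz\in T_{\beta t}B$.
\end{prop}
\begin{proof}
Put $c^a(t)=c_a(a^{-N}t)$. Then $(c^a)^{-1}(c^a)'=a^{-N}\alpha(a+a^{-N}t)$ tends to $\beta$ as $a\to\infty$. So $c^a\to\beta t$. By Lemma \ref{limit}, the nonconstant curve $\beta t$ is a line and the convergence takes place in $B$.

By Lemma \ref{operator}, the endomorphism of $\fa_{c^a}=\fa_{c_a}$ attached to $c^a$ is
\[
E^a:\ Y_a\longmapsto a^{-N}E_aY-a^{-N}\omega(c(a),E_aY)z,\qquad E_a=E(1-aE)^{-1}.
\]
We claim that $E^a$ has norm $O(|a|^{-1})$ for a fixed norm on $\fh$. Since $z\notin\fa_c$, the norm $|Y_a|$ is comparable to $|Y|+|\omega(c(a),Y)|$, uniformly in $a$. Since $E^k=0$, we have $E_a=O(|a|^{k-2})$, so the first term is $O(|a|^{-1}|Y|)$. For the second term we use $aE_a=(1-aE)^{-1}-1$ to write
\[
a^{-N}\omega(c(a),E_aY)=a^{-N-1}\omega(c(a),(1-aE)^{-1}Y)-a^{-N-1}\omega(c(a),Y).
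\]
By Lemma \ref{degrees} this is $O(|a|^{-1}|Y_a|)$, and the claim follows.

Now $T_{c^a}B=t(1-tE^a)^{-1}\fa_{c_a}$ tends to $T_{\beta t}B$, because $B$ is smooth. This gives the formula. If $\omega(c(a),Y)$ is not constant, then $Y_a/\omega(c(a),Y)\to -z$, which gives the last assertion.
\end{proof}

Let $\cT=(T_B/\C^*)\otimes A^{-1}$. This vector bundle on $\cK$ fits into an exact sequence
\[
0\to A^{-1}\to\cT\to T_{\cK}\otimes A^{-1}\to0,
\]
and $J\mapsto J'(0)$ defines a homomorphism $\cT\to\fh\otimes\cO_{\cK}$, injective at the standard lines. By Lemma \ref{operator} and Proposition \ref{endpoint}, $\gamma^*\cT$ is the subbundle of $\fh\otimes\cO_{\PP^1}$ with fibres $\fa_{c_a}$. The Pl\"ucker vector of $\fa_{c_a}$ is a nowhere vanishing polynomial of degree $e$ in $a$, so $\deg\gamma^*\cT=-e$. The convergence $c^a\to\beta t$ shows that $\deg\gamma^*A=N$. Hence
\begin{equation}\label{canonical}
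A\cdot\gamma=N,\qquad K_{\cK}\cdot\gamma=e-(p+1)N .
\end{equation}

We recall the following result of adjunction theory.

\begin{thm}[\cite{Fuj,Io}]\label{adjunction}
Let $A$ be an ample line bundle on a projective manifold $\cK$ of dimension $p\geq2$. If $K_{\cK}+(p-1)A$ is not nef, then $(\cK,A)$ is $(\PP^p,\cO(1))$, $(\QQ^p,\cO(1))$, $(\PP^2,\cO(2))$, or a scroll over a smooth curve.
\end{thm}

\begin{prop}\label{scroll}
The pair $(\cK,A)$ is a scroll $\pi:\cK\to Z$ over a smooth curve, $\gamma$ lies in a fibre of $\pi$, and $e=N$.
\end{prop}
\begin{proof}
The cone $\bar S$ has dimension $p+1$ and spans $V$, so it is not linear by \eqref{small}. By Lemma \ref{operator}, its tangent space is constant along the curve $a\mapsto\bar\alpha(a)$. The closure of a general fibre of the Gauss map is linear \cite[(2.10)]{GH}. By \eqref{euler}, the one through $\bar\alpha$ contains the projections of $\alpha,E\alpha,\dots,E^{k-1}\alpha$, which are linearly independent. Hence $2\leq k\leq p$, and the Gauss map of $\PP\bar S$ has fibres of positive dimension.

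By \eqref{canonical} and Lemma \ref{degrees},
\[
(K_{\cK}+(p-1)A)\cdot\gamma=e-2N<0 .
\]
So Theorem \ref{adjunction} applies. Note that $V^*\subset H^0(\cK,A)$ by Proposition \ref{lines}(4), and that $\PP\bar S$ is the image of $\cK$ under this linear system.

The pair $(\PP^p,\cO(1))$ is excluded by \eqref{small}. For $(\QQ^p,\cO(1))$, \eqref{small} forces $V^*=H^0(\cK,A)$. Then $\PP\bar S$ is a smooth quadric, whose Gauss map is injective, a contradiction. For $(\PP^2,\cO(2))$, the number $N$ is even and \eqref{canonical} gives $e=3N/2\geq3$, whereas $e\leq k\leq p=2$.

So we have a scroll $\pi:\cK\to Z$. The bundle $\cE=\pi_*A$ is ample of rank $p$, and $K_{\cK}+pA=\pi^*(K_Z+\det\cE)$ has degree $e-N\leq1$ on $\gamma$. Suppose that $\gamma$ dominates $Z$. Then $Z=\PP^1$ and $p\leq\deg\cE\leq3$. The case $\deg\cE=2$ is $\QQ^2$, which has been excluded. If $\deg\cE=3$, then $e=N+1$. Lemma \ref{degrees} gives $N\geq2$, so $p\geq k\geq3$. Thus $(\cK,A)=(\PP^1\times\PP^2,\cO(1,1))$. Since $\dim V\geq5$ is even, $\PP\bar S$ is the Segre threefold in $\PP^5$, whose Gauss map is injective. This contradiction shows that $\gamma$ lies in a fibre, and then $e=N$.
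\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
It remains to exclude the scroll. Here $B$ is the complement of the zero section in $\cE^*$, and $c\mapsto c'(0)$ is linear on the fibres. Let $G_x\subset\fh$ be the image of $\cE_x^*$. For a standard line $c$ over $x$, the space $G_x$ is a hyperplane of $\fa_c$. In particular $z\notin G_x$ for general $x$.

Let $c$ be a general line, lying over $x$. Its shifts lie over $x$ too, so $G_x\subset\fa_c\cap\fa_{c_a}$. As $z\notin\fa_c$, Lemma \ref{operator} gives $\omega(c(a),G_x)=0$, hence $\omega(c'(0),G_x)=0$. The vector $c'(0)$ is general in $G_x$. So $G_x$ projects isomorphically onto an isotropic subspace $\bar G_x\subset V$, and
\begin{equation}\label{pm}
p\leq m .
\end{equation}

The assignment $c\mapsto\gamma(\infty)$ is a rational map $\cK\dashrightarrow\cK$ over $Z$. Let $\Theta$ be the closure of its image. By Proposition \ref{endpoint} and continuity, every line $l$ over $\Theta$ is straight and satisfies
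\begin{equation}\label{theta}
tz\in T_lB\subset t\fh .
\end{equation}
So $\cT|_\Theta$ is a subbundle of $\fh\otimes\cO_\Theta$ containing $z$. The image of $z$ in the quotient
\[
\cT/\pi^*\cE^*\cong A^{-1}\otimes\pi^*T_Z
\]
is a section on $\Theta$ which vanishes nowhere on a general fibre of $\Theta\to Z$. Since $A$ is ample, this fibre is finite. It is dominated by a fibre of $\pi$, so it is a point. Thus $\Theta$ is a section of $\pi$, and $0<A\cdot\Theta\leq\deg T_Z$. It follows that $Z=\PP^1$, and that $\Theta$ is represented by lines $\beta(x)t$, where $\beta(x)$ is a polynomial of degree at most two in an affine coordinate $x$.

Let $W\subset V$ be the span of the vectors $\bar\beta(x)$. It is nonzero, because $\beta(x)\in G_x$ and $z\notin G_x$ for general $x$. We claim that $\dim W=3$. For general $x$ we have
\[
z\in\fa_{\beta(x)t}=G_x+\C\,d\beta/dx,\qquad z\notin G_x,
\]
so both $\bar\beta(x)$ and $d\bar\beta/dx$ lie in $\bar G_x$. If $\dim W\leq2$, these two vectors span $W$. Then $W\subset\bar G_x$, and hence $\omega(W,\bar G_x)=0$, for general $x$. The spaces $\bar G_x$ span $V$ and $\omega$ is nondegenerate, so this is impossible. The claim follows.

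By Proposition \ref{conics} we have $\delta\leq2$, and by \eqref{theta} Lemma \ref{cone} applies to $\beta(x)t$ for general $x$.

Suppose that $\delta=2$. Then $\cJ(\Gamma)$ contains $t\fh$, $t^2z$ and all $t^2\beta(x)$. So its dimension is at least $2m+5$. But by \eqref{dimJ} and \eqref{pm} it equals $2p+4\leq2m+4$.

Suppose that $\delta=1$. Then the lines $wt$ with $w\in\C\beta(x)+\C z$ form a rational curve of $A$-degree one in $\cK$, joining $[\beta(x)t]$ to $[\Gamma]$. For general $x$ it is not in a fibre of $\pi$, so it is a section, given by a subbundle $\cO(-1)\subset\cE^*$. As $\cE^*=\bigoplus\cO(-a_i)$ with all $a_i\geq1$, at most one such section passes through $[\Gamma]$. Hence the plane $\C\beta(x)+\C z$ does not depend on $x$, and $\dim W=1$.

Both cases are contradictory, so $k=1$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We continue to assume that $X$ is neither $\PP^n$ nor $\QQ^n$. By Theorem \ref{straight} we may identify the line $\alpha t$ with $\alpha$, and $B$ with $S\setminus\{0\}$. We write $\fa_\alpha$ for the tangent space of $S$ at $\alpha$, so that $T_{\alpha t}B=t\fa_\alpha$.

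\begin{prop}\label{index}
We have $\omega(\alpha,\fa_\alpha)=0$ for all $\alpha\in B$. Moreover $\iota=m+1$, $\delta=2$ and $\cJ(\Gamma)=t\fh\oplus\C t^2z$.
\end{prop}
\begin{proof}
A straight line equals all its shifts. So Lemmas \ref{operator} and \ref{nocone} give $\omega(\alpha,\fa_\alpha)=0$ for general $\alpha$, hence for all. Thus the one-form $\omega(\alpha,d\alpha)$ vanishes on $B$, and so does its differential. This says that $\fa_\alpha$ is isotropic. For general $\alpha$ it injects into $V$, whence $\iota-1\leq m$.

Take a general $\beta\in B$. Since $z\notin\fa_\beta$, we can choose $\rho$ with $\beta+\rho z\notin S$. Then $C_0=(\beta+\rho z)t$ is not a line. By Proposition \ref{conics}(1) it has degree two, and the elements of $\cJ(C_0)$ listed there span a space of dimension $2m+2$. As $\dim\cJ(C_0)=2\iota\leq 2m+2$, we get $\iota=m+1$, and these elements span $\cJ(C_0)$. In particular $t^2z\notin\cJ(C_0)$.

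If $\delta=1$, the curves $\beta t+\rho zt_\lambda$ would all have degree two, and their derivative at $\lambda=0$ would give $t^2z\in\cJ(C_0)$. So $\delta=2$. The last assertion follows from Proposition \ref{conics}(2) and \eqref{dimJ}.
\end{proof}

Write the elements of $\fh$ as $v+yz$, and regard $y$ as a linear function on $\fh$. We now use the smoothness of $R_2$ at $\Gamma$.

\begin{prop}\label{quartic}
After replacing $V$ by another complement of $\C z$ in $\fh$, we have $S\subset V$. The addition map $S\times S\to V$ is dominant, and there is a quartic form $q$ on $V$ such that
\[
q(\alpha+\beta)=\omega(\alpha,\beta)^2\qquad\text{for all }\alpha,\beta\in S .
\]
\end{prop}
\begin{proof}
For $C\in R_2$, let $s_1,s_2\in\C$ be the points of the divisor $C^*D$ in the coordinate $s=1/t$. Then $\Delta(C)=(s_1-s_2)^2$ is a regular function on $R_2$. Both $\Delta$ and the map
\[
\operatorname{ev}:R_2\to\fh,\qquad C\mapsto C'(0),
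\]
are invariant under the action $C\mapsto C(t_\mu)$ of $\mu\in\C$. By Proposition \ref{index}, $\operatorname{ev}$ is a submersion at $\Gamma$, and the kernel of its differential is the tangent line to the orbit. So near $\Gamma$ the fibres of $\operatorname{ev}$ are the orbits, and
\[
\Delta=\Phi\circ\operatorname{ev}
\]
for a function $\Phi$ holomorphic near $z\in\fh$.

For $\alpha,\beta\in B$ and $\lambda\neq0$, Lemma \ref{glue} gives the conic
\begin{equation}\label{conic}
C(t)=\bigl((\beta+\rho z)t_\lambda\bigr)\cdot(\alpha t),\qquad\rho=\omega(\alpha,\beta)/\lambda ,
\end{equation}
with $\Delta(C)=\lambda^2$ and $\operatorname{ev}(C)=\alpha+\beta+\rho z$. Let $\alpha,\beta$ be small with $\omega(\alpha,\beta)\neq0$, and choose $\lambda$ so that $\rho=1-y(\alpha)-y(\beta)$. As $\alpha,\beta\to0$, this conic tends to $\Gamma$ in $R_2$ by Lemma \ref{limit}. Therefore
\begin{equation}\label{functional}
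\Phi(z+\bar\alpha+\bar\beta)=\frac{\omega(\alpha,\beta)^2}{(1-y(\alpha)-y(\beta))^2}.
\end{equation}

The conics $C(t_\mu)$, with $C$ as in \eqref{conic}, depend on the $2\iota$ parameters $(\alpha,\beta,\lambda,\mu)$. Such a conic determines its parameters up to the ordering of its two poles, by the uniqueness of the factorization in the proof of Proposition \ref{lines}. Hence these conics are dense in the component of $R_2$ containing $\Gamma$. The map $\operatorname{ev}$ is dominant on this component, so $(\alpha,\beta)\mapsto\bar\alpha+\bar\beta$ is dominant.

Expand $\Phi(z+v)=\sum_j\Phi_j(v)$ into homogeneous polynomials on $V$. Rescaling $(\alpha,\beta)$ in \eqref{functional} gives
\[
\Phi_{4+j}(\bar\alpha+\bar\beta)=(j+1)\,\omega(\alpha,\beta)^2\,(y(\alpha)+y(\beta))^j,\qquad j\geq0 .
\]
Put $q=\Phi_4\neq0$ and $\ell=\Phi_5/2q$. By dominance, $q\ell^j=\Phi_{4+j}/(j+1)$ is a polynomial for every $j$. So the rational function $\ell$ has no poles, and it is a linear form. It satisfies $y(\alpha)+y(\beta)=\ell(\bar\alpha+\bar\beta)$ on $S\times S$. Thus $S$ lies in the hyperplane $y=\ell(v)$, which we take as the new $V$.
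\end{proof}

Let $L=\cO_X(D)$. We regard $H^0(X,L^d)$ as the space of functions on $H$ with a pole of order at most $d$ along $D$.

\begin{lem}\label{section}
The function $f=4y^2-q(v)$ belongs to $H^0(X,L)$.
\end{lem}
\begin{proof}
Let $\tilde q$ be the symmetric four-linear form of $q$, and let $\alpha\in S$ be general. From $q(t\alpha+\beta)=t^2\omega(\alpha,\beta)^2$ we get
\[
\tilde q(\alpha,\alpha,\alpha,\beta)=0,\qquad 6\tilde q(\alpha,\alpha,\beta,\beta)=\omega(\alpha,\beta)^2\qquad(\beta\in S).
\]
As $S$ spans $V$, we have $\tilde q(\alpha,\alpha,\alpha,\cdot)=0$. Differentiating along $S$ gives $\tilde q(\alpha,\alpha,\fa_\alpha,\cdot)=0$. So the quadratic form $6\tilde q(\alpha,\alpha,v,v)-\omega(\alpha,v)^2$ is invariant under translation by $\fa_\alpha$, and it vanishes on $S+\fa_\alpha$. The dominance of addition gives $\fa_\alpha+\fa_\beta=V$ for general $\beta$, so $S+\fa_\alpha$ is dense in $V$. Hence this quadratic form is zero, and for all $v\in V$
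\[
q(v+t\alpha)=\omega(v,\alpha)^2t^2+(\text{terms of degree at most one in }t).
\]
It follows that
\[
f\bigl((v+yz)\cdot(\alpha t)\bigr)=(2y+t\omega(v,\alpha))^2-q(v+t\alpha)
\]
has degree at most one in $t$. We conclude by Proposition \ref{lines}(3).
\end{proof}

\begin{lem}\label{contact}
The left-invariant form $\theta=dy-\frac12\omega(v,dv)$ extends to a contact form $\theta\in H^0(X,\Omega_X\otimes L)$.
\end{lem}
\begin{proof}
By \eqref{law}, the value of $\theta$ on the vector field $Y\in\fh$ at $g\in H$ is $y(Y)-\omega(g,Y)$. For a line $c=\alpha t$, the bundle $c^*T_X$ is generated by its global sections
\[
\fh\oplus\cJ(c)=\fh\oplus t\fa_\alpha\oplus\C t^2\alpha .
\]
On the first summand $\theta$ takes values of degree at most one in $t$. It vanishes on the other two, because $\fa_\alpha\subset V$ and $\omega(\alpha,\fa_\alpha)=0$. So $\theta$, as a section of $c^*\Omega_X$, has at most a simple pole at $\infty$. By invariance and Proposition \ref{lines}(3), $\theta$ has at most a simple pole along $D$.

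Finally, $\theta\wedge(d\theta)^m$ is a nonzero section of $K_X\otimes L^{m+1}$. This bundle is trivial by Proposition \ref{index}, so the section vanishes nowhere.
\end{proof}

\begin{prop}\label{adjoint}
$X$ is the adjoint variety of a simple Lie algebra.
\end{prop}
\begin{proof}
Let $G\supset H$ be the identity component of the group of contact automorphisms of $X$. It is a linear algebraic group, and it acts on the quotient $L$ of $T_X$. By \cite[Proposition 1.1]{Be}, the map $\xi\mapsto\theta(\xi)$ is an isomorphism of its Lie algebra $\fg$ onto $H^0(X,L)$. It is $G$-equivariant and sends $z$ to $1$.

Since $H$ has a dense orbit, the $H$-invariant elements of $H^0(X,L^d)$ are the constants. Since $H$ is unipotent, every nonzero $G$-submodule of $H^0(X,L^d)$ contains them. In particular every nonzero ideal of $\fg$ contains $z$.

Let $\xi\in\fg$ correspond to the function $f$ of Lemma \ref{section}. As $z$ preserves $\theta$, the operator $[z,\cdot\,]$ corresponds to $\partial/\partial y$. Hence
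\[
[z,[z,\xi]]=8z\neq0 .
\]
A nonzero ideal contains both $z$ and $[z,\xi]$, so it is not abelian. Therefore $\fg$ is semisimple. It is simple because any two nonzero ideals meet.

By complete reducibility, each $H^0(X,L^d)$ is now an irreducible $G$-module. If a closed orbit were different from $X$, the sections vanishing on it would form a nonzero proper submodule for $d\gg0$. So $X$ is homogeneous under $G$, and $L$ embeds it as the closed orbit in $\PP\fg^*\cong\PP\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{adjoint}, $X$ is $\PP^n$, $\QQ^n$ or an adjoint variety. For a quadric, Theorem \ref{DFLthm} gives $n=3$. The adjoint varieties of type $A_l$ with $l\geq2$ have Picard number two, and those of type $C_l$ are projective spaces. The remaining ones are listed in (3) and (4). The converse is contained in Theorem \ref{DFLthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
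By \cite{FH26}, a Heisenberg-symmetric variety is a Heisenberg compactification. Moreover a general point is an isolated fixed point of a $\C^*$-action which preserves a contact structure near that point and is scalar on the contact hyperplane. In dimension three the tangent weights are therefore $(w,w,2w)$ with $w\neq0$. Such an action preserves no smooth conic in the projectivized tangent space, whereas the VMRT of $\QQ^3$ is a smooth conic. All other varieties in Theorem \ref{mainthm} are adjoint.
\end{proof}

\begin{rem}
None of the hypotheses of Theorem \ref{mainthm} can be dropped. The weighted projective space $\PP(1,\dots,1,2)$ of dimension $2m+1$ is a singular Heisenberg compactification of Picard number one. Blowing up an $H$-fixed point of $\PP^{2m+1}$ gives a smooth nonhomogeneous one of Picard number two. The nondegeneracy of $\omega$ is also needed: by \cite{Choi}, the nonhomogeneous horospherical sevenfold of type $G_2$ compactifies the product of the five-dimensional Heisenberg group with $\mathbb{G}_a^2$.
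\end{rem}

\end{document}
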